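\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\title[Partial regularity for the $\sigma_k$-Yamabe-type problem]{An elementary proof of partial regularity for the $\sigma_k$-Yamabe-type problem with $k>n/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of J.~Wu's theorem that Lipschitz viscosity solutions of the $\sigma_k$-Yamabe-type equation in the negative cone are smooth outside a closed null set. Only textbook analysis is used. In particular, we need neither Savin's small perturbation theorem, nor a Harnack inequality, nor the Alexandrov-type theorem of Chaudhuri and Trudinger. The proof works for every background metric when $k>n/2$.
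\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns weak solutions of a curvature equation from conformal geometry. We begin with the notation. Throughout, $(M,g)$ is a smooth Riemannian manifold of dimension $n\geq3$, with Schouten tensor
\[
A_g=\frac1{n-2}\Bigl(\mathrm{Ric}_g-\frac{\mathrm{Sc}_g}{2(n-1)}\,g\Bigr).
\]
For a $C^2$ function $w$, put $g_w=e^{2w}g$ and let $\lambda_w=\lambda(-g_w^{-1}A_{g_w})$, where $\lambda(\cdot)$ is the vector of eigenvalues. Write $\sigma_j$ for the elementary symmetric polynomials on $\mathbb R^n$, and $\Gamma_k^+=\{\sigma_1>0,\dots,\sigma_k>0\}$. Given a positive function $R\in C^\infty(M)$, the $\sigma_k$-Yamabe-type problem in the negative cone is
\begin{equation}\label{eq:main}
\sigma_k(\lambda_w)=R(x),\qquad \lambda_w\in\Gamma_k^+ .
\end{equation}

We say that $\varphi$ \emph{touches $w$ from above} at $x$ if $\varphi(x)=w(x)$ and $\varphi\geq w$ near $x$. Touching from below is defined by the opposite inequality.

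\begin{definition}[\cite{LNW,Wu}]\label{def:visc}
A function $w\in C(M)$ is a \emph{viscosity solution} of \eqref{eq:main} if the following hold for all $x\in M$ and $\varphi\in C^2$.
\begin{enumerate}
\item If $\varphi$ touches $w$ from above at $x$, then $\lambda_\varphi(x)\in\Gamma_k^+$ and $\sigma_k(\lambda_\varphi(x))\geq R(x)$.
\item If $\varphi$ touches $w$ from below at $x$ and $\lambda_\varphi(x)\in\Gamma_k^+$, then $\sigma_k(\lambda_\varphi(x))\leq R(x)$.
\end{enumerate}
\end{definition}

\subsection{Regularity of Lipschitz Viscosity Solutions}

\begin{theorem}\label{thm:main}
Let $n/2<k\leq n$. Every locally Lipschitz viscosity solution of \eqref{eq:main} belongs to $C^\infty(M\setminus S)$ for some closed set $S\subset M$ of measure zero.
\end{theorem}

The main theorem of Wu \cite[Theorem 1.2]{Wu} is this statement under the additional assumption that $g$ is conformally flat or $k=n$. For other metrics, \cite[Theorem 1.5]{Wu} treats the solutions that Li and Nguyen \cite{LN} obtain by elliptic regularization. Theorem~\ref{thm:main} contains both regularity statements.

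\subsection{Method of Proof}
As in \cite{Wu}, we show that $w$ has a second-order Taylor expansion almost everywhere, and that $w$ is smooth near each point where it has one.

The second step is the substantial one, and the main simplification is there. Wu constructs exact local solutions with the inverse function theorem, estimates their derivatives up to fourth order, and then applies Savin's theorem \cite{Sav07}. The construction can now be avoided by quoting an inhomogeneous version of that theorem \cite{Fan,LZ}, which is the shortest earlier route known to us. Either way, the proof rests on a Harnack-type inequality for equations that are elliptic only near one jet. That inequality requires a measure estimate, a barrier and an iterated covering argument, and it is followed by a H\"older estimate and a compactness argument.

We replace this chain by one change of variables. After rescaling, a solution $u$ that is close to a paraboloid almost satisfies $\Delta u=c$ when tested by paraboloids of controlled size. Its sup- and inf-convolutions $u^+\geq u\geq u^-$ are then an approximate subsolution and supersolution, with no restriction on the test functions. By the arithmetic--geometric mean inequality, the maps that send a vertex to its contact point have Jacobian at least $1-o(1)$. Hence $u^+-u^-$ is small in $L^1$, and the Poisson formula shows that $u$ is uniformly close to a solution of $\Delta h=c$. This is Proposition~\ref{prop:approx}.

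For the first step, \cite{Wu} uses the theorem of Chaudhuri and Trudinger \cite{CT}. We prove what is needed directly. An ordinary differential inequality for spherical means takes the place of their H\"older estimate and interpolation argument.

\subsection{Further Directions}
The assumption $k>n/2$ is used only in the first step. For every $k$, the second step identifies the singular set with the set where $w$ has no second-order expansion. Wu's question about the measure of this set for $k\leq n/2$ is not addressed here.

Section~\ref{sec:known} reviews earlier work and the sources of our tools. Section~\ref{sec:setup} fixes notation and lists the facts that we quote. The two steps occupy Sections~\ref{sec:ae} and~\ref{sec:local}, and the latter ends with the proof of Theorem~\ref{thm:main}. Section~\ref{sec:krylov} is a brief supplement on equations of Krylov type.

\section{Overview of Earlier Work}\label{sec:known}

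\subsection{The Negative Cone Case}
Gursky and Viaclovsky \cite{GV03} proved $C^0$ and $C^1$ estimates for \eqref{eq:main} on closed manifolds. The viscosity theory on Euclidean domains is due to Li, Nguyen, and Wang \cite{LNW} and to Gonz\'alez, Li, and Nguyen \cite{GLN}. Singularities do occur. For $k\geq2$, Li and Nguyen \cite{LN} showed that the gradient of the complete solution on an annulus jumps across a sphere, and Li, Nguyen, and Xiong \cite{LNX} excluded $C^1$ regularity whenever the boundary is disconnected. More recently, Duncan and Nguyen \cite{DN} studied singular hypersurfaces, and W.~Wu and Zhou \cite{WZ} proved smoothness on bounded convex domains.

\subsection{Partial Regularity}
Armstrong, Silvestre, and Smart \cite{ASS} deduced partial regularity for uniformly elliptic equations from Savin's theorem. Shankar and Yuan \cite{SY} combined that theorem with twice differentiability almost everywhere for the $\sigma_2$ equation, and Fan \cite{Fan} did so for $\sigma_k(D^2u)=f$. Our Theorem~\ref{thm:local} is a known type of statement; compare \cite[Theorem 5.1]{Wu} and \cite[Section 2]{LZ}. Our contribution is its proof through Proposition~\ref{prop:approx}.

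The ingredients of that proof have precedents. Sup- and inf-convolutions are standard \cite{CIL}. Contact sets of sliding paraboloids were measured by Cabr\'e \cite{Cab97} and Savin \cite{Sav07}. The sharp use of the arithmetic--geometric mean inequality comes from Cabr\'e's proof of the isoperimetric inequality \cite{Cab08}, and contact sets of almost full measure appear in Savin's work on phase transitions \cite{Sav09}. Caffarelli and C\'ordoba \cite{CCo} compare flat minimal surfaces directly with harmonic functions. The iteration over scales is Caffarelli's \cite[Chapter 8]{CC}.

Section~\ref{sec:ae} keeps the outline of \cite[Section 6.4]{EG} and \cite{CT}, in which an expansion in $L^1$ is improved to a uniform one. Inequality \eqref{eq:delta} is, up to a constant, the $\delta$-convexity of Gursky and Viaclovsky \cite{GV05}. Mollifying a nonlinear inequality by writing it as a family of linear ones follows Trudinger and Wang \cite{TW}.

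\section{Set up and Standard Tools}\label{sec:setup}

In coordinates, $D$ and $\Delta$ are the Euclidean operators, and $\|N\|$ is the operator norm of a symmetric matrix $N$. The \emph{jet} of $\varphi$ at $x$ is
\[
J\varphi(x)=(D^2\varphi(x),D\varphi(x),\varphi(x),x),
\]
and $|J\varphi(x)|$ is the largest of the norms of its four entries. A \emph{paraboloid} is a polynomial of degree at most two. We call $w$ \emph{punctually second-order differentiable} at $x_0$ if $w=P+o(|x-x_0|^2)$ for a paraboloid $P$, and we then put $Jw(x_0)=JP(x_0)$.

We use the following properties of $\Gamma_k^+$ \cite[Section 1]{CNS}. It is an open convex cone, invariant under permutations, and $\sigma_k=0$ on its boundary. Moreover, the derivative of $N\mapsto\sigma_k(\lambda(N))$ is positive definite when $\lambda(N)\in\Gamma_k^+$.

In a chart with Christoffel symbols $\Gamma_{ij}^l$, we have $-A_{g_\varphi}=D^2\varphi+L(x,D\varphi)$, where
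\[
L_{ij}(x,p)=-\Gamma_{ij}^lp_l-p_ip_j+\tfrac12g^{lm}p_lp_m\,g_{ij}-(A_g)_{ij}.
\]
Define
\begin{equation}\label{eq:F}
\begin{aligned}
\mathcal U&=\bigl\{(N,p,z,x):\ \lambda\bigl(g^{-1}(x)(N+L(x,p))\bigr)\in\Gamma_k^+\bigr\},\\
F(N,p,z,x)&=\sigma_k\bigl(\lambda\bigl(g^{-1}(x)(N+L(x,p))\bigr)\bigr)-R(x)e^{2kz}.
\end{aligned}
\end{equation}
Then $\mathcal U$ is open, $F$ is smooth, and the matrix $F_N=(\partial F/\partial N_{ij})$ is positive definite on $\mathcal U$. The next observation is also made in \cite{Wu}.

\begin{lemma}\label{lem:cone}
If a viscosity solution $w$ of \eqref{eq:main} is punctually second-order differentiable at $x_0$, then $Jw(x_0)\in\mathcal U$.
\end{lemma}

\begin{proof}
Let $P$ be the Taylor paraboloid. For $\tau>0$, the function $P+\tau|x-x_0|^2$ touches $w$ from above at $x_0$. Letting $\tau\to0$ gives $\lambda_P(x_0)\in\overline{\Gamma_k^+}$ and $\sigma_k(\lambda_P(x_0))\geq R(x_0)>0$. Hence $\lambda_P(x_0)\notin\partial\Gamma_k^+$.
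\end{proof}

\begin{lemma}\label{lem:linear}
Let $v$ be continuous on an open set $\Omega\subset\mathbb R^n$, let $A$ be a constant positive definite matrix, and let $c\in\mathbb R$. If $\tr(AD^2\varphi)\geq c$ for every paraboloid $\varphi$ that touches $v$ from above, then $\tr(AD^2v)\geq c$ in the sense of distributions.
\end{lemma}

\begin{proof}
After changing variables linearly and subtracting a paraboloid, we have $A=I$ and $c=0$. Let $h$ be harmonic in a ball $B\Subset\Omega$, with $h=v$ on $\partial B$. If $v>h$ somewhere in $B$, then $v-h+2\tau|x|^2$ has an interior maximum point $x_1$ for small $\tau>0$. Add $\tau|x-x_1|^2$ and a suitable constant to the Taylor paraboloid of $h-2\tau|x|^2$ at $x_1$. The result touches $v$ from above and has Laplacian $-2n\tau$, a contradiction. Thus $v$ is subharmonic.
\end{proof}

Besides basic facts about convex, harmonic and Sobolev functions, we quote two textbook results. The first is the differentiability of $BV$ functions, and the second is the Schauder bootstrap.

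\begin{theorem}[{\cite[Theorem 6.1]{EG}}]\label{thm:BV}
Let $f\in BV_{\mathrm{loc}}(\Omega)$, and let $a$ be the density of the absolutely continuous part of $Df$. For almost every $x_0\in\Omega$,
\[
\fint_{B_r(x_0)}|f(x)-f(x_0)-a(x_0)\cdot(x-x_0)|\,dx=o(r)\qquad\text{as }r\to0.
\]
\end{theorem}

\begin{theorem}[{\cite[Lemma 17.16]{GT}}]\label{thm:Schauder}
If $F$ is any smooth function of jets and $w\in C^{2}(\Omega)$ satisfies $F(Jw)=0$ and $F_N(Jw)>0$ in $\Omega$, then $w\in C^\infty(\Omega)$.
\end{theorem}

\section{Second-Order Differentiability on Riemannian Manifolds}\label{sec:ae}

In this section we use only the cone condition in Definition~\ref{def:visc}(1). We first turn it into linear inequalities with constant coefficients.

\begin{lemma}\label{lem:delta}
Let $w$ be as in Theorem~\ref{thm:main}. Each point of $M$ lies in a coordinate ball on which, for some constants $0<\delta<1/(n-2)$ and $K\geq0$,
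\begin{equation}\label{eq:delta}
\partial_{ee}w+\delta\Delta w\geq-K\qquad\text{for all unit vectors }e,
\end{equation}
in the sense of distributions.
\end{lemma}

\begin{proof}
Put $\delta_0=\frac{n-k}{n(k-1)}$. The condition $k>n/2$ is equivalent to $\delta_0<1/(n-2)$. Fix $\delta$ strictly between these two numbers. Every $\lambda\in\Gamma_k^+$ satisfies
\begin{equation}\label{eq:pinch}
|\lambda|\leq\sigma_1(\lambda),\qquad \lambda_i+\delta_0\sigma_1(\lambda)\geq0\quad(1\leq i\leq n).
\end{equation}
The first inequality holds because $\sigma_2(\lambda)>0$. For the second, we may suppose that $\lambda_i<0$, so that the mean $\mu=(\sigma_1(\lambda)-\lambda_i)/(n-1)$ of the other entries is positive. By convexity and symmetry, $(\lambda_i,\mu,\dots,\mu)\in\Gamma_k^+$. Therefore
\[
0<\sigma_k(\lambda_i,\mu,\dots,\mu)=\binom{n-1}{k-1}\mu^{k-1}\Bigl(\lambda_i+\frac{n-k}{k}\mu\Bigr),
\]
and substituting the value of $\mu$ in the last factor gives \eqref{eq:pinch}.

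Choose coordinates centered at the given point with $g(0)=I$. Let $N$ be symmetric with $\lambda(g^{-1}(x)N)\in\Gamma_k^+$, and put $\widetilde N=g^{-1/2}(x)Ng^{-1/2}(x)$. By \eqref{eq:pinch}, $\|N-\widetilde N\|\leq C|x|\tr\widetilde N$ and
\[
N+\delta(\tr N)I\geq(\delta-\delta_0-C|x|)(\tr\widetilde N)I\geq0
\]
for $x$ in a small ball that does not depend on $N$. If $\varphi$ touches $w$ from above at such an $x$, this applies to $N=D^2\varphi(x)+L(x,D\varphi(x))$. The term $L$ is bounded, because $|D\varphi(x)|$ is at most the Lipschitz constant of $w$. Hence $\partial_{ee}\varphi+\delta\Delta\varphi\geq-K$ at $x$, and Lemma~\ref{lem:linear} with $A=e\otimes e+\delta I$ gives \eqref{eq:delta}.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $0<\delta<1/(n-2)$ and $K\geq0$. If a continuous function $v$ satisfies \eqref{eq:delta} near $\overline B_\rho(x)$, then
\[
|v(x)|\leq C(n,\delta)\Bigl(\fint_{B_\rho(x)}|v|+K\rho^2\Bigr).
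\]
\end{lemma}

\begin{proof}
By adding $\frac K2|\cdot-x|^2$ and mollifying, we may assume that $K=0$ and that $v$ is smooth. Let $m(t)$ be the mean of $v$ over $\partial B_t(x)$. Evaluate \eqref{eq:delta} at $x+te$ and average over $e$. This gives $m''+\delta(m''+\frac{n-1}{t}m')\geq0$, that is,
\[
(t^{1-\gamma}m')'\geq0,\qquad \gamma=\frac{1-(n-2)\delta}{1+\delta}\in(0,1).
\]
Since $t^{1-\gamma}m'$ vanishes at $t=0$, the mean $m$ is a nondecreasing convex function of $t^\gamma$. Thus
\[
0\leq m(t)-v(x)\leq\frac{m(t)-m(t/2)}{1-2^{-\gamma}},
\]
and so $|v(x)|\leq C(|m(t)|+|m(t/2)|)$. Multiply by $t^{n-1}$ and integrate over $(0,\rho)$.
\end{proof}

\begin{theorem}\label{thm:ae}
The function $w$ in Theorem~\ref{thm:main} is punctually second-order differentiable almost everywhere.
\end{theorem}

\begin{proof}
Work in a ball given by Lemma~\ref{lem:delta}. Nonnegative distributions are Radon measures, so each $\partial_{ee}w+\delta\Delta w$ is a signed Radon measure. Summing over an orthonormal basis shows that $\Delta w$ is one. Hence so is each $\partial_{ee}w$, and by polarization $Dw\in BV_{\mathrm{loc}}$. The measure $D^2w$ is symmetric. Therefore Theorem~\ref{thm:BV} provides, for almost every $x_0$, a paraboloid $P$ such that $v=w-P$ satisfies $v(x_0)=0$ and $\fint_{B_r(x_0)}|Dv|=o(r)$.

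Let $c_r$ be the mean of $v$ over $B_{2r}(x_0)$. By the Poincar\'e inequality,
\[
\fint_{B_{2r}(x_0)}|v-c_r|=o(r^2).
\]
The function $v-c_r$ satisfies \eqref{eq:delta} with a larger $K$, independent of $r$. Fix $0<\tau<1$ and apply Lemma~\ref{lem:mean} on $B_{\tau r}(x)$ for each $x\in B_r(x_0)$. We obtain
\[
r^{-2}\sup_{B_r(x_0)}|v-c_r|\leq \tau^{-n}o(1)+C\tau^2 .
\]
Letting $r\to0$ and then $\tau\to0$ shows that the left side tends to zero. Since $v(x_0)=0$, it follows that $\sup_{B_r(x_0)}|v|=o(r^2)$.
\end{proof}

\section{Local Regularity}\label{sec:local}

The following theorem does not depend on the special form \eqref{eq:F}.

\begin{theorem}\label{thm:local}
Let $F$ be a smooth function on an open set $\mathcal U$ of jets, with $F_N>0$. Let $w$ be continuous near $0\in\mathbb R^n$. Assume that $F(J\varphi(x))\geq0$ (respectively $\leq0$) whenever a paraboloid $\varphi$ touches $w$ from above (respectively below) at $x$ and $J\varphi(x)\in\mathcal U$. If $w$ is punctually second-order differentiable at $0$ and $Jw(0)\in\mathcal U$, then $w$ is smooth near $0$.
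\end{theorem}

We prove it by applying one approximation result at every scale.

\begin{proposition}\label{prop:approx}
Let $0<s\leq1/(10n)$ and $c\in\mathbb R$, and let $u\in C(\overline B_1)$ with $|u|\leq1$. Assume that $\Delta\varphi\geq c-s$ (respectively $\Delta\varphi\leq c+s$) whenever a paraboloid $\varphi$ touches $u$ from above (respectively below) at a point $x\in B_1$ and
\begin{equation}\label{eq:size}
|D\varphi(x)|\leq ns^{-2},\qquad\|D^2\varphi\|\leq ns^{-2}.
\end{equation}
Then there is a paraboloid $Q$ such that
\[
|JQ(0)|\leq C_0,\qquad |u(y)-Q(y)|\leq C_0(s+|y|^3)\quad\text{for }|y|\leq1/4,
\]
where $C_0\geq1$ depends only on $n$.
\end{proposition}

\begin{proof}
Here $C$ depends only on $n$. The function $u-3|x|^2$ has an interior maximum, and $u+3|x|^2$ has an interior minimum. Testing at these points gives $|c|\leq6n+s\leq7n$. Put
\[
\eta=s^2(c-s)/n,\qquad\text{so that}\quad|\eta|\leq8s^2<1/n .
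\]
Let $u^+$ be the sup-convolution of $u$, and let $\psi$ be the Legendre transform of $v=\frac12|x|^2-s^2u$:
\begin{align*}
u^+(y)&=\max_{x\in\overline B_1}\Bigl(u(x)-\frac{|x-y|^2}{2s^2}\Bigr),\\
\psi(y)&=\max_{x\in\overline B_1}\bigl(x\cdot y-v(x)\bigr)=\tfrac12|y|^2+s^2u^+(y).
\end{align*}
The function $\psi$ is convex. For $y\in B_{3/4}$, any maximizer $x$ is a subgradient of $\psi$ at $y$ and satisfies
\begin{equation}\label{eq:contact}
u(y)\leq u^+(y)\leq u(x),\qquad|x-y|\leq2s .
\end{equation}
In particular, $x\in B_1$.

\medskip
\noindent\textbf{Step 1.} We show that $\det H\geq(1+\eta)^n$ whenever a paraboloid with Hessian $H$ touches $\psi$ from above at a point $y\in B_{3/4}$.

Let $x$ be a maximizer for $y$. Since $x$ is a subgradient, the paraboloid has gradient $x$ at $y$, and $H\geq0$. Fix $\tau>0$ and put $Z=(H+\tau I)^{-1}$. Then $ZHZ\leq Z$, so for small $\xi$,
\[
\psi(y+Z\xi)\leq x\cdot y-v(x)+x\cdot Z\xi+\tfrac12\,\xi\cdot Z\xi .
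\]
By the definition of $\psi$,
\[
v(x+\xi)\geq(x+\xi)\cdot(y+Z\xi)-\psi(y+Z\xi)\geq v(x)+y\cdot\xi+\tfrac12\,\xi\cdot Z\xi .
\]
Let $Z'$ be obtained from $Z$ by lowering to $n+1$ every eigenvalue that exceeds $n+1$. The resulting lower bound for $v$ remains true with $Z'$ in place of $Z$. It says that $u$ is touched from above at $x$ by a paraboloid with gradient $s^{-2}(x-y)$ and Hessian $s^{-2}(I-Z')$. This paraboloid satisfies \eqref{eq:size}. Hence $s^{-2}(n-\tr Z')\geq c-s$, that is,
\[
\tr Z'\leq n(1-\eta)<n+1 .
\]
As $Z'>0$, no eigenvalue was lowered, and $Z'=Z$. The arithmetic--geometric mean inequality gives $\det Z\leq(1-\eta)^n\leq(1+\eta)^{-n}$. Now let $\tau\to0$.

\medskip
\noindent\textbf{Step 2.} We show that
\begin{equation}\label{eq:plus}
\Delta u^+\geq c-s\ \text{ as distributions on }B_{3/4},\qquad\int_{B_{1/2}}(u^+-u)\leq Cs .
\end{equation}
Recall that for $H\geq0$,
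\begin{equation}\label{eq:det}
n(\det H)^{1/n}=\inf\{\tr(AH):A>0,\ \det A=1\}.
\end{equation}
By Step 1 and Lemma~\ref{lem:linear}, $\tr(AD^2\psi)\geq n(1+\eta)$ as distributions on $B_{3/4}$, for each such $A$. The choice $A=I$ is the first assertion of \eqref{eq:plus}.

Let $\psi_j\to\psi$ be mollifications with radial kernels of small support. They are convex and satisfy the same linear inequalities on $B_{1/2}$. By \eqref{eq:det}, $\det D^2\psi_j\geq(1+\eta)^n$ there. Thus $\psi_j$ is strictly convex on $B_{1/2}$, and $D\psi_j$ is injective on that ball. By \eqref{eq:contact}, $|D\psi(y)-y|\leq2s$ almost everywhere in $B_{3/4}$, so $D\psi_j(B_{1/2})\subset B_{1/2+2s}$. Since $1+u\geq0$, the change of variables $x=D\psi_j(y)$ yields
\[
(1+\eta)^n\int_{B_{1/2}}\bigl(1+u(D\psi_j(y))\bigr)\,dy\leq\int_{B_{1/2+2s}}(1+u(x))\,dx .
\]
For almost every $y\in B_{1/2}$ we have $D\psi_j(y)\to D\psi(y)$ and, by \eqref{eq:contact}, $u(D\psi(y))\geq u^+(y)$. Dominated convergence gives
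\[
(1+\eta)^n\int_{B_{1/2}}(1+u^+)\leq\int_{B_{1/2}}(1+u)+Cs .
\]
The second assertion follows, since $|\eta|\leq8s^2$ and $|u^+|\leq1$ on $B_{1/2}$.

\medskip
\noindent\textbf{Step 3.} We compare $u$ with a solution of $\Delta h=c$.

The function $-u$ satisfies the hypotheses with $-c$ in place of $c$. Hence $u^-=-(-u)^+$ satisfies $u^-\leq u$ and $\Delta u^-\leq c+s$ on $B_{3/4}$, and $\int_{B_{1/2}}(u^+-u^-)\leq Cs$. Choose $\rho\in(1/3,1/2)$ with
\[
\int_{\partial B_\rho}(u^+-u^-)\leq Cs ,
\]
and solve $\Delta h=c$ in $B_\rho$ with $h=u$ on $\partial B_\rho$. The functions
\[
u^+-h+s|y|^2\qquad\text{and}\qquad h-u^-+s|y|^2
\]
are subharmonic in $B_\rho$ and continuous up to the boundary. Their boundary values are nonnegative and have integral at most $Cs$. The Poisson kernel of $B_\rho$ is at most $C$ for $|y|\leq1/4$, so both functions are at most $Cs$ there. Since $u^-\leq u\leq u^+$, we conclude that $|u-h|\leq Cs$ on $\overline B_{1/4}$.

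Finally, $h-c|y|^2/(2n)$ is harmonic and bounded by $C$ in $B_\rho$. Hence $\|h\|_{C^3(\overline B_{1/4})}\leq C$, and we take for $Q$ the Taylor paraboloid of $h$ at $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Subtract the Taylor paraboloid from $w$, make a linear change of variables, and transform $F$ and $\mathcal U$ accordingly. We may then assume that $w=o(|x|^2)$, $0\in\mathcal U$ and $F_N(0)=I$. Fix
\[
\theta=\frac1{10nC_0},\qquad s=\theta^3,\qquad\text{so that}\quad C_0(s+\theta^3)\leq\tfrac12\theta^2 .
\]

\noindent\textbf{Step 1.} We claim that the following holds if $\kappa\in(0,1)$ is small enough. Let $0<\epsilon\leq\kappa$ and $0<r\leq\epsilon^2$. Suppose that a point $x_0$ and a paraboloid $P$ satisfy
\[
|JP(x_0)|\leq\kappa,\qquad|w-P|\leq\epsilon r^2\ \text{ on }\overline B_r(x_0).
\]
Then there is a paraboloid $P'$ with
\begin{equation}\label{eq:improve}
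\begin{aligned}
|w-P'|&\leq\tfrac\epsilon2(\theta r)^2&&\text{on }\overline B_{\theta r}(x_0),\\
|D^i(P'-P)(x_0)|&\leq C_0\epsilon r^{2-i}&&\text{for }i=0,1,2.
\end{aligned}
\end{equation}

Put $u(y)=(w-P)(x_0+ry)/(\epsilon r^2)$, so that $|u|\leq1$ on $\overline B_1$. Let a paraboloid $\varphi$ touch $u$ at $y\in B_1$ and satisfy \eqref{eq:size} there. Then $\Phi(x)=P(x)+\epsilon r^2\varphi((x-x_0)/r)$ touches $w$ from the same side at $x_1=x_0+ry$, and
\[
J\Phi(x_1)=JP(x_0)+(\epsilon D^2\varphi,0,0,0)+O(r).
\]
The implied constants in this step depend only on $n$ and $F$, because $s$ is fixed. Both jets are $O(\kappa)$. For small $\kappa$, the segment joining them lies in $\mathcal U$, and $F_N=I+O(\kappa)$ along it. Since $r\leq\kappa\epsilon$,
\[
\epsilon^{-1}F(J\Phi(x_1))=\epsilon^{-1}F(JP(x_0))+\Delta\varphi+O(\kappa).
\]
Take $\kappa$ so small that the last term is at most $s$ in absolute value. Then $u$ satisfies the hypotheses of Proposition~\ref{prop:approx} with $c=-\epsilon^{-1}F(JP(x_0))$. The paraboloid $P'(x)=P(x)+\epsilon r^2Q((x-x_0)/r)$ satisfies \eqref{eq:improve}.

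\medskip
\noindent\textbf{Step 2.} We iterate. Put $\epsilon_0=\kappa/(4C_0)$. Since $w=o(|x|^2)$, there is $0<r_0\leq\epsilon_0^2$ with $|w|\leq\epsilon_0r_0^2$ on $\overline B_{2r_0}$. Let $\epsilon_j=2^{-j}\epsilon_0$ and $r_j=\theta^jr_0$, and note that $r_j\leq\epsilon_j^2$. Fix $x_0\in B_{r_0}$. Starting from $P_0=0$, Step 1 produces paraboloids $P_j$ with
\[
|w-P_j|\leq\epsilon_jr_j^2\ \text{ on }\overline B_{r_j}(x_0),\qquad|D^i(P_{j+1}-P_j)(x_0)|\leq C_0\epsilon_jr_j^{2-i}.
\]
The induction continues because $|JP_j(x_0)|\leq r_0+C_0\sum_l\epsilon_l\leq\kappa$. The $P_j$ converge to a paraboloid $P^{x_0}$, and summing the increments gives $|P_j-P^{x_0}|\leq C\epsilon_jr_j^2$ on $\overline B_{r_j}(x_0)$. Define $\alpha\in(0,1)$ by $\theta^\alpha=1/2$. Then
\begin{equation}\label{eq:expansion}
|w(x)-P^{x_0}(x)|\leq C|x-x_0|^{2+\alpha}\qquad\text{for }x\in B_{r_0}(x_0),
\end{equation}
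with $C$ independent of $x_0$.

\medskip
\noindent\textbf{Step 3.} Let $x_0,x_1\in B_{r_0/4}$ and $d=|x_0-x_1|$. By \eqref{eq:expansion}, the paraboloid $P^{x_0}-P^{x_1}$ is bounded by $Cd^{2+\alpha}$ on $B_d(x_1)$. Its derivatives of order $i=1,2$ at $x_1$ are therefore bounded by $Cd^{2+\alpha-i}$. This shows that $w\in C^{2,\alpha}(B_{r_0/4})$, with $Jw(x_0)=JP^{x_0}(x_0)\in\mathcal U$. Testing with $P^{x_0}\pm\tau|x-x_0|^2$ and letting $\tau\to0$ gives $F(Jw(x_0))=0$. By Theorem~\ref{thm:Schauder}, $w$ is smooth in $B_{r_0/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be the complement of the largest open set on which $w$ is smooth. Suppose that $w$ is punctually second-order differentiable at $x_0$. By Definition~\ref{def:visc} and Lemma~\ref{lem:cone}, Theorem~\ref{thm:local} applies to \eqref{eq:F} in a chart centered at $x_0$. Hence $x_0\notin S$. By Theorem~\ref{thm:ae}, the closed set $S$ has measure zero.
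\end{proof}

\section{Equations of Krylov Type}\label{sec:krylov}

The same proof gives the regularity assertion of \cite[Theorem 1.6]{Wu}. For $a\in C^\infty(M)$ and positive $a_0,\dots,a_{k-2}\in C^\infty(M)$, and with $\sigma_0=1$, consider
\begin{equation}\label{eq:krylov}
G(\lambda_w,x)=0,\quad\lambda_w\in\Gamma_{k-1}^+,\qquad\text{where }\ G=\frac{\sigma_k}{\sigma_{k-1}}-\sum_{l=0}^{k-2}a_l(x)\frac{\sigma_l}{\sigma_{k-1}}+a(x).
\end{equation}
Viscosity solutions are defined as in Definition~\ref{def:visc}, with $\Gamma_{k-1}^+$ and $G$ in place of $\Gamma_k^+$ and $\sigma_k-R$.

\begin{corollary}
If $n/2+1<k\leq n$, then every locally Lipschitz viscosity solution $w$ of \eqref{eq:krylov} is smooth outside a closed set of measure zero.
\end{corollary}

\begin{proof}
By Newton's inequalities, the quotients $\sigma_j/\sigma_{j-1}$ with $1\leq j\leq k$ are nondecreasing in each $\lambda_i$ on $\Gamma_{k-1}^+$. Hence so is each term of $G$. The term $-a_0/\sigma_{k-1}$ has positive derivatives, so the equation is strictly elliptic on $\Gamma_{k-1}^+$.

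Section~\ref{sec:ae} applies with $k-1$ in place of $k$, so $w$ has a Taylor paraboloid $P$ at almost every point $x_0$. As in Lemma~\ref{lem:cone}, the vector $\lambda=\lambda_P(x_0)$ lies in $\overline{\Gamma_{k-1}^+}$ and satisfies $\sigma_k(\lambda)+a(x_0)\sigma_{k-1}(\lambda)\geq a_0(x_0)>0$. If $\sigma_{k-1}(\lambda)=0$, then $\sigma_k(\lambda)>0$, which forces $\lambda\in\overline{\Gamma_k^+}\setminus\partial\Gamma_k^+=\Gamma_k^+$, a contradiction. Thus $\lambda\in\Gamma_{k-1}^+$, and Theorem~\ref{thm:local} applies at $x_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{LNW} Y.Y. Li, L. Nguyen, and B. Wang, \emph{Comparison principles and Lipschitz regularity for some nonlinear degenerate elliptic equations}, Calc. Var. Partial Differential Equations \textbf{57} (2018), Paper No. 96.

\bibitem{Wu} J. Wu, \emph{Regularity of viscosity solutions of the $\sigma_k$-Yamabe-type problem for $k>n/2$}, arXiv:2407.08300.

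\bibitem{LN} Y.Y. Li and L. Nguyen, \emph{Solutions to the $\sigma_k$-Loewner--Nirenberg problem on annuli are locally Lipschitz and not differentiable}, arXiv:2001.04257.

\bibitem{Sav07} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\bibitem{Fan} Z. Fan, \emph{A generalization of Savin's small perturbation theorem for fully nonlinear elliptic equations and applications}, arXiv:2509.01138.

\bibitem{LZ} Y. Lian and K. Zhang, \emph{Pointwise regularity for locally uniformly elliptic equations and applications}, arXiv:2405.07199.

\bibitem{CT} N. Chaudhuri and N.S. Trudinger, \emph{An Alexsandrov type theorem for $k$-convex functions}, Bull. Austral. Math. Soc. \textbf{71} (2005), 305--314.

\bibitem{GV03} M. Gursky and J. Viaclovsky, \emph{Fully nonlinear equations on Riemannian manifolds with negative curvature}, Indiana Univ. Math. J. \textbf{52} (2003), 399--419.

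\bibitem{GLN} M. Gonz\'alez, Y.Y. Li, and L. Nguyen, \emph{Existence and uniqueness to a fully nonlinear version of the Loewner--Nirenberg problem}, Commun. Math. Stat. \textbf{6} (2018), 269--288.

\bibitem{LNX} Y.Y. Li, L. Nguyen, and J. Xiong, \emph{Regularity of viscosity solutions of the $\sigma_k$-Loewner--Nirenberg problem}, arXiv:2203.05254.

\bibitem{DN} J.A.J. Duncan and L. Nguyen, \emph{Properties of hypersurface singular sets of solutions to the $\sigma_k$-Yamabe equation in the negative cone}, arXiv:2602.23190.

\bibitem{WZ} W. Wu and Q. Zhou, \emph{Interior regularity for the $\sigma_k$-Loewner--Nirenberg problem on convex domains}, arXiv:2612.03766.

\bibitem{ASS} S.N. Armstrong, L. Silvestre, and C.K. Smart, \emph{Partial regularity of solutions of fully nonlinear, uniformly elliptic equations}, Comm. Pure Appl. Math. \textbf{65} (2012), 1169--1184.

\bibitem{SY} R. Shankar and Y. Yuan, \emph{Hessian estimates for the sigma-2 equation in dimension four}, Ann. of Math. (2) \textbf{201} (2025), 489--513.

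\bibitem{CIL} M.G. Crandall, H. Ishii, and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{Cab97} X. Cabr\'e, \emph{Nondivergent elliptic equations on manifolds with nonnegative curvature}, Comm. Pure Appl. Math. \textbf{50} (1997), 623--665.

\bibitem{Cab08} X. Cabr\'e, \emph{Elliptic PDE's in probability and geometry: symmetry and regularity of solutions}, Discrete Contin. Dyn. Syst. \textbf{20} (2008), 425--457.

\bibitem{Sav09} O. Savin, \emph{Regularity of flat level sets in phase transitions}, Ann. of Math. (2) \textbf{169} (2009), 41--78.

\bibitem{CCo} L. Caffarelli and A. C\'ordoba, \emph{An elementary regularity theory of minimal surfaces}, Differential Integral Equations \textbf{6} (1993), 1--13.

\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

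\bibitem{EG} L.C. Evans and R.F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, revised edition, CRC Press, 2015.

\bibitem{GV05} M. Gursky and J. Viaclovsky, \emph{Convexity and singularities of curvature equations in conformal geometry}, arXiv:math/0504066.

\bibitem{TW} N.S. Trudinger and X.-J. Wang, \emph{Hessian measures II}, Ann. of Math. (2) \textbf{150} (1999), 579--604.

\bibitem{CNS} L. Caffarelli, L. Nirenberg, and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian}, Acta Math. \textbf{155} (1985), 261--301.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, 2001.

\end{thebibliography}

\end{document}
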